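\documentclass[aps,prl,onecolumn,a4paper]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Ha}{H_{\mathrm{at}}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Ordering dynamics of long-range interacting Fermions from the seed to saturation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
When cavity-mediated interactions are switched on in a Fermi gas, density-wave order emerges from microscopic noise after a time logarithmic in the system size $N$. The existing description is a linearization, which has no error control and stops short of saturation. Here, we derive the whole process from the many-body master equation, for lattice Fermions with contact interactions of any strength, at any positive temperature in one dimension and at high temperature in any dimension. We prove that any nonzero photon loss makes individual quantum trajectories obey a self-consistent equation for times polynomial in $N$. After a quench, every trajectory follows one deterministic curve through growth and saturation, with a sign and a delay set by a Gaussian seed. The error is $N^{-1/2}$ up to logarithms. In units of the inverse growth rate, the fluctuations of the onset time are independent of all microscopic parameters. For linear ramps, we derive the previously postulated rule that the delayed threshold is fixed by the integrated quench rate.
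\end{abstract}

\maketitle

A system driven across a phase transition has to build macroscopic order out of its own fluctuations. When the interaction behind the transition has infinite range, one collective mode does this for the whole sample. Its initial amplitude has relative size $N^{-1/2}$, so at a growth rate $\Gamma$ order appears after a time $t_N=(\log N)/2\Gamma$. A theory of ordering must remain accurate over this diverging time, during which its errors are amplified exponentially.

Fermi gases in optical cavities give direct access to this process \cite{Zhang,Helson,Wu}. Zwettler \emph{et al.} \cite{Zwettler} observed an exponential rise of the emitted light after a quench and reproduced its rate by a linear stability analysis. They described ramps by postulating that the quench rate applies at each instant. Marijanovi\'c \emph{et al.} \cite{Marijanovic} computed the mean intensity of the seed within the same linearization, which remains the working description \cite{Orsi}. Rigorous mean-field limits exist for lattice Fermions with short- and long-range interactions \cite{Bru} and for collective models \cite{Carollo,Entropy}. They concern fixed times, or carry errors that grow exponentially at a rate set by operator norms, and so do not reach $t_N$. For systems with a few degrees of freedom, monitoring and decoherence are known to prolong classical behaviour \cite{Bhattacharya,Hernandez}, and stochastic large-$N$ equations are known for a monitored collective spin \cite{Santini}. Contact interactions prevent such a reduction to a few variables.

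Here, we show that the light leaving the cavity is what makes the interacting problem tractable. It keeps the order parameter sharp on each quantum trajectory, which turns exponential error bounds into polynomial ones. We use this to prove the growth-rate equation of Ref.~\cite{Zwettler} and to go beyond it in three ways. We obtain the nonlinear trajectory through saturation, the full shot-to-shot statistics, and a derivation of the ramp ansatz. The contact interaction is treated exactly throughout. All proofs are given in the Materials and Methods.

\subsection{Model system}

We consider spin-$1/2$ Fermions on a box of $N$ sites in $\mathbb Z^d$, with $\hbar=1$. The Hamiltonian $\Ha=\sum_e h_e$ is a sum of parity-even terms on nearest-neighbour bonds, with $\|h_e\|\le J$. On-site terms, including the chemical potential, are shared among the bonds. The main example is the Hubbard model with any attractive or repulsive $U$. The density-wave (DW) order parameter is $m=\Theta/N$, where $\Theta=\sum_xu_xn_x$ and $|u_x|\le1$ is the pump--cavity interference pattern. We assume that a lattice symmetry preserves $\Ha$ and reverses $\Theta$.

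Eliminating one far-detuned cavity mode leaves an attraction of strength $g(t)$ and a photon-emission operator $\sqrt{\gamma N}\,m$. Under homodyne detection the atomic state obeys \cite{Trajectories}
\begin{equation}
\begin{split}
d\rho_t&=\mathcal L\rho_t\,dt+\sqrt{\gamma N}\,\{m-\mu_t,\rho_t\}\,dW_t,\qquad \mu_t=\Tr\rho_tm,\\
\mathcal L\rho&=-i\big[\Ha-\tfrac12gNm^2,\rho\big]-\tfrac12\gamma N\,[m,[m,\rho]],
\end{split}
\label{sme}
\end{equation}
where $W_t$ is a Wiener process. This equation defines our model. In the notation of Ref.~\cite{Zwettler}, $g=2N|D_0|$ and $\gamma=\vartheta g$ with $\vartheta=\kappa/2|\tilde\Delta_{\rm c}|$. The ratio $\vartheta>0$ is fixed, and may be arbitrarily small.

The gas starts in the Gibbs state $\rho_\beta\propto e^{-\beta\Ha}$, whose expectations we write as $\av{\cdot}$. We need one equilibrium property. For an even operator $a$ on a cube $B$, and an even operator $P\ge0$ supported at distance at least $r\ge1$ from $B$,
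\begin{equation}
|\av{Pa}-\av P\av a|\le e^{C|B|-cr}\,\|a\|\,\av P .
\label{mix}
\end{equation}
For $d=1$, $P$ is taken even on each side of $B$ separately. We verify Eq.~\eqref{mix} for translation-invariant open chains at every positive temperature, and in any dimension when $\beta J$ is below a constant, where a trap is allowed. In these two cases no assumption on correlations is needed.

The contact interaction enters the results through one object. Let $M_t[h]$ be the exact expectation of $m$ at time $t$ when the gas, without the cavity, evolves from $\rho_\beta$ under $\Ha-h(t)\Theta$. Its linear part is the convolution $\chi*h$, where $\chi(t)=iN\av{[m(t),m]}$ is the density response and $m(t)=e^{i\Ha t}me^{-i\Ha t}$.

Our basic result is that each trajectory solves $\mu_t\simeq M_t[g\mu]$. Take any continuous protocol $0\le g(t)\le g_{\max}$ on $[0,T]$, and set $\ell=\log N+T+\int_0^Tg^{-1/3}dt$. There are constants $C,p$, independent of $N$, $T$ and the protocol, such that for all $\lambda>0$
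\begin{equation}
\mathbb P\Big[\sup_{t\le T}\Tr\rho_t\big(m-M_t[g\mu]\big)^2\ge\frac{\lambda\,\ell^{p}}{N}\Big]\le\frac C\lambda .
\label{main}
\end{equation}
For $g$ bounded away from zero, the error vanishes up to times $T=o(N^{1/p})$. No stability of the self-consistent dynamics is required. The reason is that the long-range interaction differs from a classical field only through the variance of $m$, and this is the variance that the measurement reduces.

\subsection{Quench dynamics}

Let $g$ be constant for $t\ge0$. The instability equation of Refs.~\cite{Zwettler,Marijanovic} reads
\begin{equation}
1=g\int_0^\infty\chi(t)\,e^{-\Gamma t}\,dt .
\label{rate}
\end{equation}
It has at most one positive root $\Gamma(g)$, and we set $\Gamma=0$ if there is none. This is the rate of the amplitude; the photon flux grows at $2\Gamma$. We consider quenches for which $\Gamma$ stays above a positive constant as $N\to\infty$.

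Up to a sign and a time shift, one solution of the self-consistent equation leaves equilibrium along the unstable mode. It defines an odd, bounded function $\Phi$ through
\begin{equation}
\varphi(t)=\Phi(e^{\Gamma t}),\qquad \varphi(t)=M_t[g\varphi],\qquad \Phi(x)=x+O(x^2),
\label{profile}
\end{equation}
with the gas in $\rho_\beta$ at $t=-\infty$. This one curve describes every run. For each fixed $\tau$ there is a random variable $\xi$ such that, with probability tending to one,
\begin{equation}
\sup_{0\le t\le t_N+\tau}\Big|\mu_t-\Phi\Big(\frac{\xi\,e^{\Gamma t}}{\sqrt N}\Big)\Big|\le\frac{(\log N)^p}{\sqrt N}.
\label{quench}
\end{equation}
Moreover, $\xi/\sigma$ converges in law to a standard Gaussian, where
\begin{equation}
\sigma^2=\Big(\frac{d\Gamma}{dg}\Big)^2\Big[g^2\!\int\frac{\mathcal S(\omega)\,d\omega}{\omega^2+\Gamma^2}+\frac{\gamma}{2\Gamma}\Big]
\label{seed}
\end{equation}
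and $\mathcal S$ is the structure factor, $N\av{m(t)m}=\int e^{-i\omega t}\mathcal S(\omega)d\omega$. The first term is the seed from density fluctuations identified in Ref.~\cite{Marijanovic}. The second is the measurement back-action.

Equation~\eqref{quench} shows that Eq.~\eqref{rate}, with the exact $\chi$, gives the true rate from just above the noise floor until $\mu_t$ is a small constant. The exponential therefore spans $(1-o(1))\log_{10}N$ decades of photon flux. The same formula covers saturation, where $\mu_t$ is of order one and linear response fails.

It also fixes the statistics of the onset. Let $t_{\rm on}$ be the first time at which $|\mu_t|$ reaches a level $m_*=\Phi(x_*)$. We allow any level with $N^{-1/2+\varepsilon}\le m_*\le m_0$, where $\varepsilon>0$ and $m_0$ is a small constant. Then $y=\Gamma t_{\rm on}-\log(\sqrt Nx_*/\sigma)$ converges in law, with limiting density
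\begin{equation}
P(y)=\sqrt{2/\pi}\,\exp\!\big(-y-\tfrac12e^{-2y}\big).
\label{onset}
\end{equation}
The limiting law has standard deviation $\pi/\sqrt8$. The jitter of the onset is thus $1.11/\Gamma$, whatever the contact interaction, temperature, filling or loss rate. Equations of the form \eqref{quench} and \eqref{onset} are classical for a single noisy unstable variable \cite{Suzuki,Haake}. What is new is their validity for an interacting quantum gas, whose order parameter has memory and no closed finite set of equations of motion.

The same description applies when photons are counted, as in Ref.~\cite{Zwettler}. Let $n(t)$ be the number of counts up to time $t$, at detector efficiency $\eta_{\rm d}$. Then
\begin{equation}
\frac{n(t_N+\tau)}N\ \simeq\ \eta_{\rm d}\gamma\int_{-\infty}^{\tau}\Phi(\xi e^{\Gamma s})^2\,ds ,
\label{counts}
\end{equation}
in the sense that the joint Laplace transforms of the two sides, at any finite set of values of $\tau$, differ by $o(1)$.

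\subsection{Ramp dynamics}

For a time-dependent interaction, the ansatz of Ref.~\cite{Zwettler} (see also Ref.~\cite{Lamacraft}) multiplies the amplitude by the gain
\begin{equation}
G(t)=\exp\int_0^t\Gamma[g(s)]\,ds .
\end{equation}
We first show that this is an upper bound for every smooth non-decreasing ramp. Let $R(t,s)$ be the linear response of the order parameter at time $t$ to a field pulse at time $s$, with the long-range interaction included. With $f=\chi'(0)$ the $f$-sum, we find at any ramp speed
\begin{equation}
|R(t,s)|\le f\,(t-s)\,G(t)/G(s).
\label{speed}
\end{equation}
In the many-body dynamics this gives $|\mu_t|\le(\log N)^pG(t)/\sqrt N$ for all $t\le T$, with probability tending to one, provided $\ell=O(\log N)$ and $G(T)\le N^{1/2-\varepsilon}$.

Linear ramps attain the bound. We take $g(t)=\dot g\,t$ with $\dot g\log N$ fixed, which is the regime in which the delay shifts the threshold by an amount of order one. Let $T=O(\log N)$ and $N^\varepsilon\le G(T)\le N^{1/2-\varepsilon}$. Then $\mu_T$ is asymptotically Gaussian and, in probability,
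\begin{equation}
\log(N\mu_T^2)=(1+o(1))\int_0^T2\Gamma[g(t)]\,dt .
\label{ramp}
\end{equation}
Consequently, the signal $N\mu_t^2$ first reaches a level $N^\theta$ inside this window at an interaction strength $g_{\rm thr}$ given by
\begin{equation}
\int_0^{g_{\rm thr}}2\Gamma(g)\,dg=(\theta+o(1))\,\dot g\log N .
\label{threshold}
\end{equation}
The proof makes no assumption about critical exponents or the low-frequency spectrum. The passage through the critical point, where the evolution cannot be adiabatic, affects only the $o(1)$ term.

\subsection{Conclusion and perspectives}

We have reduced the ordering of a monitored, interacting Fermi gas to one deterministic curve and one Gaussian number. The growth-rate equation and the ramp ansatz follow as consequences. Two predictions can be tested without knowing the response function: single-shot traces collapse through saturation after a shift in time, and the shifts follow Eq.~\eqref{onset}.

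The results are asymptotic in $N$, and we have not optimized the constants. They concern a lattice gas, a single eliminated cavity mode and nonzero loss. The experiment of Ref.~\cite{Zwettler} uses a continuum superfluid and two polarization modes, and our proof does not cover that setting. Equation~\eqref{main} uses the initial correlations only through a static bound, Eq.~\eqref{conc} below. Establishing such a bound in a superfluid is the natural next step.

\begin{thebibliography}{99}
\bibitem{Zhang} X. Zhang \emph{et al.}, Science \textbf{373}, 1359 (2021).
\bibitem{Helson} V. Helson \emph{et al.}, Nature \textbf{618}, 716 (2023).
\bibitem{Wu} Z. Wu, J. Fan, X. Zhang, J. Qi, and H. Wu, Phys. Rev. Lett. \textbf{131}, 243401 (2023).
\bibitem{Zwettler} T. Zwettler \emph{et al.}, Non-equilibrium dynamics of long-range interacting Fermions, arXiv:2405.18204.
\bibitem{Marijanovic} F. Marijanovi\'c \emph{et al.}, Dynamical instabilities of strongly interacting ultracold fermions in an optical cavity, arXiv:2406.13548.
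\bibitem{Orsi} F. Orsi \emph{et al.}, arXiv:2603.08691.
\bibitem{Bru} J.-B. Bru and W. de Siqueira Pedra, arXiv:2009.05320.
\bibitem{Carollo} F. Carollo and I. Lesanovsky, arXiv:2009.13932 and arXiv:2403.17163.
\bibitem{Entropy} N. H. Amini and S. Chalal, arXiv:2605.06973; G. Guo, H. Liang, and Z. Wang, arXiv:2605.08652.
\bibitem{Bhattacharya} T. Bhattacharya, S. Habib, and K. Jacobs, Phys. Rev. Lett. \textbf{85}, 4852 (2000).
\bibitem{Hernandez} F. Hern\'andez, D. Ranard, and C. J. Riedel, arXiv:2306.13717.
\bibitem{Santini} A. Santini, L. Lumia, M. Collura, and G. Giachetti, arXiv:2407.20314.
\bibitem{Trajectories} H. M. Wiseman and G. J. Milburn, \emph{Quantum Measurement and Control} (Cambridge University Press, 2010); A. Barchielli and M. Gregoratti, \emph{Quantum Trajectories and Measurements in Continuous Time} (Springer, 2009).
\bibitem{Suzuki} M. Suzuki, Prog. Theor. Phys. \textbf{56}, 77 (1976).
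\bibitem{Haake} F. Haake, J. W. Haus, and R. Glauber, Phys. Rev. A \textbf{23}, 3255 (1981).
\bibitem{Lamacraft} A. Lamacraft, Phys. Rev. Lett. \textbf{98}, 160404 (2007).
\bibitem{NSY} B. Nachtergaele, R. Sims, and A. Young, Contemp. Math. \textbf{717}, 93 (2018).
\bibitem{BCP} A. Bluhm, \'A. Capel, and A. P\'erez-Hern\'andez, Quantum \textbf{6}, 650 (2022), Proposition 8.1.
\bibitem{BLMT} A. Bakshi, A. Liu, A. Moitra, and E. Tang, arXiv:2403.16850.
\bibitem{Yau} H.-T. Yau, Lett. Math. Phys. \textbf{22}, 63 (1991).
\bibitem{Bolthausen} E. Bolthausen, Ann. Probab. \textbf{10}, 1047 (1982).
\end{thebibliography}

\section*{Materials and Methods}

All quantities, including $\chi$, $\Gamma$, $\Phi$ and $\sigma$, are defined at finite $N$. The positive constants $C,c,p$ may change from line to line and do not depend on $N$ or $T$. We write $X\lesssim Y$ for $X\le C\ell^pY$, and $\|O\|_\rho^2=\Tr\rho\,O^\dagger O$. Distances are measured in the maximum norm.

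\subsection*{Locality estimates}

We call $O$ an \emph{average} if $O=N^{-1}\sum_x\sum_{r\ge0}o_{x,r}$, with $o_{x,r}$ even, Hermitian and supported in the cube of radius $r$ around $x$. Let $\|O\|_k$ be the infimum of $\sum_r(1+r)^k\max_x\|o_{x,r}\|$ over such decompositions. It dominates the operator norm, and is bounded for $m$ and $\Ha/N$. Two terms commute unless their cubes overlap, so
\begin{equation}
\|iN[O,O']\|_k\le C\|O\|_{k+d}\|O'\|_{k+d}.
\label{comm}
\end{equation}

Let $V_{t,s}$ be the propagator of $\Ha-h(t)\Theta$, with $|h|\le2g_{\max}$. We use the Lieb--Robinson bound for Fermions \cite{NSY}. It states that an even operator $o$ on a cube of radius $r$, evolved for a time $t$, is within $C\|o\|(1+r)^de^{Ct-r'}$ of an even operator on the concentric cube of radius $r+r'$. Telescoping in $r'$, starting from $r'\simeq Ct+d\log(1+r)$, gives
\begin{equation}
\|V_{t,s}^\dagger OV_{t,s}\|_k+\|V_{t,s}OV_{t,s}^\dagger\|_k\le C(1+t-s)^k\|O\|_k .
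\label{LR}
\end{equation}

Let $\bar\rho_t[h]=V_{t,0}\rho_\beta V_{t,0}^\dagger$, so that $M_t[h]=\Tr\bar\rho_t[h]m$. By Duhamel's formula, the derivative of $\Tr\bar\rho_t[h]O$ with respect to $h(s)$ is $\Tr\bar\rho_s[h]\,iN[V_{t,s}^\dagger OV_{t,s},m]$. Setting $\Pi(t)=C(1+t)^{2d}$, Eqs.~\eqref{comm} and \eqref{LR} give
\begin{equation}
\big|\Tr(\bar\rho_t[h]-\bar\rho_t[h'])O\big|\le\|O\|_d\,(\Pi*|h-h'|)(t).
\label{lip}
\end{equation}
The second derivative of $M_t$ with respect to $h(s),h(s')$ is a double commutator, bounded in the same way by $\Pi(t-s)\Pi(t-s')$. Since $\av m=0$, the nonlinear part $\mathcal N[h]=M[h]-\chi*h$ satisfies $\mathcal N[0]=0$ and
\begin{equation}
|\mathcal N[h]-\mathcal N[h']|\le\big(\Pi*(|h|+|h'|)\big)\,\big(\Pi*|h-h'|\big).
\label{quad}
\end{equation}
As $\rho_\beta$ is stationary, $M_t$ and these bounds extend by a limit to fields that decay exponentially as $t\to-\infty$.

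\subsection*{Properties of the initial state}

\subsubsection*{Mixing in one dimension}

Split a finite-range, translation-invariant spin chain into consecutive intervals $I_1,I_2,I_3$. At any $\beta<\infty$, the marginals of its Gibbs state satisfy $\|(\rho_{I_1}\otimes\rho_{I_3})^{-1}\rho_{I_1I_3}-1\|\le\delta$ with $\delta=Ce^{-c|I_2|}$ \cite{BCP}. Hence $\rho_{I_1I_3}$ lies between $(1\pm\delta)\rho_{I_1}\otimes\rho_{I_3}$ in operator order, and partial traces preserve this.

Let $I_-$ and $I_+$ be the parts of the chain at distance at least $r$ to the left and right of $B$. Three applications give
\[
\rho_{I_-BI_+}\approx\rho_{I_-}\otimes\rho_{BI_+}\approx\rho_{I_-}\otimes\rho_B\otimes\rho_{I_+}\approx\rho_B\otimes\rho_{I_-I_+},
\]
each in operator order up to factors $1\pm Ce^{-cr}$. This proves Eq.~\eqref{mix} for large $r$ and $a\ge0$, and then for general $a$ by linearity. For bounded $r$, use $|\av{Pa}|\le\|a\|\av P$. The Jordan--Wigner map transfers the result to Fermions, because $P$ and $a$ are even on each interval.

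\subsubsection*{Mixing at high temperature}

We use a Kirkwood--Salsburg induction in operator order. A related removal of sites appears in Ref.~\cite{BLMT}. For a set $E$ of bonds, with sites $[E]$, define
\[
W(E)=\sum_{F\subset E}(-1)^{|E\setminus F|}\exp\Big(-\beta\sum_{e\in F}h_e\Big).
\]
This operator is even and Hermitian, and factorizes over connected components. It collects the Taylor terms that contain every bond of $E$, so $\|W(E)\|\le\lambda^{|E|}$ with $\lambda=e^{\beta J}-1$. Let $H_X$ be the sum of the bond terms inside $X$. For $B\subset X$,
\begin{equation}
e^{-\beta H_X}=\sum_EW(E)\,e^{-\beta H_{X\setminus(B\cup[E])}},
\label{cluster}
\end{equation}
where $E$ runs over the bond sets in $X$ whose components all meet $B$. The two factors in each term commute. At most $C^n$ connected sets of $n$ bonds contain a given site.

For small $\lambda$ we claim that
\begin{equation}
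\tfrac12e^{-\beta H_{X\setminus x}}\le e^{-\beta H_X}\le\tfrac32e^{-\beta H_{X\setminus x}} .
\label{order}
\end{equation}
Take $B=\{x\}$ in Eq.~\eqref{cluster} and use induction on $|X|$. Each term with $E\neq\emptyset$ lies between $\pm(2\lambda)^{|E|}e^{-\beta H_{X\setminus x}}$, and these weights sum to at most $1/2$.

Let $\operatorname{tr}$ be the normalized trace. For $P\neq0$ set $Z_P(X)=\operatorname{tr}Pe^{-\beta H_X}$ and $q_P(X,x)=Z_P(X\setminus x)/Z_P(X)$. By Eq.~\eqref{order}, $q_P\le2$. With $D$ the distance from $x$ to the support of $P$, we claim that $|q_P-q_1|\le2e^{-D}$. Equation~\eqref{cluster} gives
\[
\frac1{q_P(X,x)}=1+\sum_{E\neq\emptyset}\frac{\operatorname{tr}PW(E)e^{-\beta H_{X\setminus[E]}}}{Z_P(X\setminus x)} .
\]
Every term is at most $(2\lambda)^{|E|}$ in modulus, which suffices when $|E|\ge D$. When $|E|<D$ the trace factorizes, and the term is $\operatorname{tr}W(E)$ times at most $|E|$ ratios $q_P$ for smaller sets. By induction it differs from its value at $P=1$ by at most $|E|(2e\lambda)^{|E|}e^{-D}$. Thus
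\[
|q_P^{-1}-q_1^{-1}|\le e^{-D}\sum_{E\neq\emptyset}2|E|(2e\lambda)^{|E|}\le\tfrac12e^{-D},
\]
which proves the claim.

Finally, expand $\av{Pa}/\av P$ by Eq.~\eqref{cluster}, with $B$ the cube supporting $a$. The operator $aW(E)$ commutes with the remaining exponential, so each term is at most $\|a\|\lambda^{|E|}2^{|B|+|E|}$. Terms with $|E|<r$ factorize as before. In both cases the difference from $P=1$ is at most
\[
2\|a\|\,(|B|+|E|)\,2^{|B|}(2e\lambda)^{|E|}e^{-r}.
\]
Summing over $E$, which has at most one component per site of $B$, gives Eq.~\eqref{mix}.

\subsubsection*{Entropy controls fluctuations}

Equation~\eqref{mix} implies that, for every state $\rho$ and every average $O$,
\begin{equation}
N\|O-\av O\|_\rho^2\le C(\log N)^{2d}\,\|O\|_{d^2}^2\,\big[1+S(\rho\|\rho_\beta)\big],
\label{conc}
\end{equation}
where $S(\rho\|\rho')=\Tr\rho(\log\rho-\log\rho')$.

By the triangle inequality it suffices to treat one radius $r$, with $\|o_x\|\le1$. Split the sites into $L^d$ sublattices of spacing $L\simeq C(1+r)^d\log N$. On one sublattice the $o_x$ commute, so they have a joint distribution in $\rho_\beta$. Apply Eq.~\eqref{mix} with $P$ a product of their spectral projections. It shows that conditioning on the preceding variables shifts the mean of $o_x$ by at most $1/N$.

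The sum $Y=\sum(o_x-\av{o_x})$ over the sublattice is therefore within $1$ of a martingale with increments at most $2$. Azuma's inequality gives $\av{e^{Y^2/CN}}\le2$. The entropy inequality $\Tr\rho X\le S(\rho\|\rho_\beta)+\log\av{e^X}$ then gives $\|Y\|_\rho^2\le CN(1+S)$. Adding the $L^d$ sublattices proves Eq.~\eqref{conc}.

We also note that Eq.~\eqref{mix}, applied to single sites, gives $N\av{m^2}\le C$.

\subsection*{Self-consistency of quantum trajectories}

We prove Eq.~\eqref{main} by the relative entropy method \cite{Yau,Entropy}. The new step is to use the measurement to close the estimate without Gr\"onwall's inequality. Let $V_t=V_{t,0}$ and $\bar\rho_t$ be driven by the random field $h=g\mu$, and define
\[
S_t=S(\rho_t\|\bar\rho_t),\qquad \delta m=m-\mu_t,\qquad v_t=N\|\delta m\|_{\rho_t}^2 .
\]
Conjugating Eq.~\eqref{conc} with $V_t$ and using Eq.~\eqref{LR} gives, on every trajectory and for every average,
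\begin{equation}
N\|O-\Tr\bar\rho_tO\|_{\rho_t}^2\lesssim\|O\|_{d^2}^2\,(1+S_t).
\label{conct}
\end{equation}
In particular, the right side bounds $N$ times the variance of $O$.

\subsubsection*{Growth of the entropy}

We have $S_t=\Tr\rho_t\log\rho_t+\beta\Tr\rho_tH_t+\text{const}$, where $H_t=V_t\Ha V_t^\dagger$. The state $\rho_t$ has full rank, because the linear form of Eq.~\eqref{sme} propagates it with an invertible matrix \cite{Trajectories}. Let $p_i$ be its eigenvalues. In its eigenbasis, the It\^o term and the dissipator give $\Tr\rho_t\log\rho_t$ the drift
\[
\frac{\gamma N}2\sum_{ij}|\delta m_{ij}|^2\,\big[(p_i+p_j)^2-(p_i-p_j)^2\big]\,\frac{\log p_i-\log p_j}{p_i-p_j}\le2\gamma v_t .
\]
Here we bounded the last fraction by $(p_ip_j)^{-1/2}$ and used $2\sqrt{p_ip_j}\le p_i+p_j$.

The Hamiltonians of $\rho_t$ and $\bar\rho_t$ differ by $-gN\delta m^2/2$ plus a scalar. The drift of $\Tr\rho_tH_t$ is therefore
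\[
\tfrac12gN\Tr\rho_t\{\delta m,i[H_t,m]\}-\tfrac12\gamma N\Tr\rho_t[m,[m,H_t]] .
\]
By Eqs.~\eqref{comm} and \eqref{LR}, both $i[H_t,m]$ and $N[m,[m,H_t]]$ are averages with norms $\lesssim1$. The first term is a covariance, which we bound by Cauchy--Schwarz and Eq.~\eqref{conct}. At fixed $N$, both $S_t$ and its drift are bounded, so the martingale part has mean zero. Since $S_0=0$, every stopping time $t_*\le T$ satisfies
\begin{equation}
\E S_{t_*}\lesssim\E\int_0^T\Big[1+\gamma v_t+\gamma\sqrt{v_t(1+S_t)}\Big]dt .
\label{dS}
\end{equation}

\subsubsection*{Narrowing by the measurement}

The operator $m$ commutes with the long-range interaction and the emission operator. With $j=i[\Ha,m]$, It\^o's formula thus gives
\[
dv_t=\big[N\Tr\rho_t\{\delta m,j\}-4\gamma v_t^2\big]dt+\text{martingale}.
\]
Define $I=\E\int_0^T\gamma v_t^2\,dt$ and $s=\sup_{t\le T}\E(1+S_t)$, which are finite. Using $v_0\le C$, Eq.~\eqref{conct} for $j$, and the inequalities of H\"older and Jensen,
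\[
I\lesssim1+\E\!\int_0^T\!\sqrt{v_t(1+S_t)}\,dt\le1+I^{1/4}\Big[\E\!\int_0^T\!\gamma^{-1/3}(1+S_t)^{2/3}dt\Big]^{3/4}\lesssim1+I^{1/4}s^{1/2}.
\]
Hence $I\lesssim s^{2/3}$. Since $\gamma$ is bounded, the right side of Eq.~\eqref{dS} is
\[
\lesssim1+I^{1/2}+I^{1/4}s^{1/2}\lesssim s^{2/3}.
\]
It follows that $s\lesssim s^{2/3}$, so $s\lesssim1$. Equation~\eqref{dS} now gives $\E S_{t_*}\le C\ell^p$ for every stopping time. Stopping when $S_t$ first reaches $\lambda\ell^p$ yields $\mathbb P[\sup_tS_t\ge\lambda\ell^p]\le C/\lambda$. Together with Eq.~\eqref{conct} for $O=m$, this proves Eq.~\eqref{main}.

From now on, $t_*$ is the first time at which $S_t=\ell^{p+1}$, or $T$ if there is none. Then $t_*=T$ with probability tending to one, and
\begin{equation}
\mu_t=M_t[g\mu]+\zeta_t,\qquad|\zeta_t|\lesssim N^{-1/2}\qquad(t\le t_*).
\label{noisy}
\end{equation}

\subsection*{Linear response with a time-dependent interaction}

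For a Gibbs state the Lehmann representation reads $\chi(t)=\sum_jb_j^2\sin(\omega_jt)/\omega_j$, with real $b_j$ and $\omega_j>0$. Equation~\eqref{comm} gives $f=|b|^2\le C$. The dressed response solves
\begin{equation}
R(t,s)-\chi(t-s)=\int_s^t\chi(t-u)g(u)R(u,s)\,du=\int_s^tR(t,u)g(u)\chi(u-s)\,du .
\label{dyson}
\end{equation}
Let $\Omega=\operatorname{diag}(\omega_j)$ and $A(t)=\Omega^2-g(t)\,bb^{\mathsf T}$. The first equality means that $R(t,s)=b\cdot y(t)$, where $\ddot y=-A(t)y$, $y(s)=0$ and $\dot y(s)=b$.

As a rank-one perturbation of a positive matrix, $A$ has at most one negative eigenvalue. By Eq.~\eqref{rate} it equals $-\Gamma^2$. Let $e$ be its unit eigenvector and $w=(b\cdot e)^2$. The identity $-\Gamma^2=|\Omega e|^2-gw$ and the Hellmann--Feynman theorem give
\begin{equation}
\Gamma^2/g\le w\le f,\qquad d\Gamma/dg=w/2\Gamma .
\label{weight}
\end{equation}
For constant $g$, diagonalizing $A$ shows that $R(t,s)=R(t-s)$ with
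\begin{equation}
\big|R(t)-(w/2\Gamma)e^{\Gamma t}\big|\le w/2\Gamma+ft .
\label{split}
\end{equation}

For non-decreasing $g$, the energy $|\dot y|^2+y\cdot Ay$ starts at $f$ and has derivative $-\dot g(b\cdot y)^2\le0$. Hence $|\dot y|\le\sqrt f+\Gamma|y|$. Integration gives $|y(t)|\le\sqrt f\,(t-s)G(t)/G(s)$, which proves Eq.~\eqref{speed}.

\subsection*{Gaussian statistics before saturation}

Let $g$ be smooth and non-decreasing, with $\ell=O(\log N)$ and $G(T)\le N^{1/2-\varepsilon}$. Solving the linear part of Eq.~\eqref{noisy} gives
\begin{equation}
\mu_t=F_t+\int_0^tR(t,s)g(s)F_s\,ds,\qquad F=\zeta+\mathcal N[g\mu].
\label{volterra}
\end{equation}
By Eqs.~\eqref{speed} and \eqref{quad}, the continuous function $\nu_t=\sup_{s\le t}|\mu_s|/G(s)$ obeys $\nu_t\lesssim N^{-1/2}+G(T)\nu_t^2$ for $t\le t_*$. Since $\nu_0=0$, it follows that $\nu_t\lesssim N^{-1/2}$. This is the bound stated after Eq.~\eqref{speed}. Equations~\eqref{lip} and \eqref{conct} then give
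\begin{equation}
\|O-\av O\|_{\rho_s}\lesssim\|O\|_{d^2}\,G(s)/\sqrt N\qquad(s\le t_*).
\label{small}
\end{equation}

Define the averages $Z_s$ and the variance $\Sigma^2$ by
\[
Z_s=m(T-s)+\int_s^TR(T,t)g(t)\,m(t-s)\,dt,\qquad\Sigma^2=N\av{Z_0^2}+\int_0^T\gamma(s)R(T,s)^2ds .
\]
Equations~\eqref{speed} and \eqref{LR} give $\|Z_s\|_k\lesssim G(T)/G(s)$ and $\Sigma\lesssim G(T)$. We show that if also $G(T)\ge N^\varepsilon$, then
\begin{equation}
\E e^{iq\mu_T}=e^{-q^2\Sigma^2/2N}+o(1)\qquad\text{for }|q|\le N^{1/2+o(1)}/G(T).
\label{gauss}
\end{equation}
In the two steps below we suppress factors $N^{o(1)}$.

\subsubsection*{Propagation}

Let $K=iN[Z_s,m]$. By Eq.~\eqref{dyson}, $\av K=R(T,s)$. Also $\partial_sZ_s+i[\Ha,Z_s]=-g(s)R(T,s)\,m$. Put $X=qZ_s$ and $\delta K=K-\av K$. We compute the drift of $\Psi_s=\Tr\rho_se^{iX}$ for $s\le t_*$.

The explicit time dependence and the Hamiltonian together contribute
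\[
\frac{iqg}2\int_0^1\Tr\rho_s\,e^{iuX}\{m,\delta K\}e^{i(1-u)X}du .
\]
Equations~\eqref{small} and \eqref{comm} give
\[
\|m\|_{\rho_s}\le G(s)/\sqrt N,\qquad\|q\,\delta K\|_{\rho_s}\le1,\qquad\|[m,X]\|\le N^{-1/2},\qquad\|[qK,X]\|\le1 .
\]
For $|u|\le1$ we have $\|Oe^{iuX}\|_\rho\le\|O\|_\rho+\|[O,X]\|$. By Cauchy--Schwarz, this contribution is at most $G(s)/\sqrt N\le N^{-\varepsilon}$.

For the dissipator, let $Y=i\sqrt N[m,X]=-qK/\sqrt N$, so that $\sqrt N[m,e^{iX}]=\int_0^1e^{iuX}Ye^{i(1-u)X}du$. We have $\|Y\|\le1$, while $\|[Y,X]\|$ and $\sqrt N\|[m,Y]\|$ are at most $N^{-1/2}$. A second commutator therefore gives $N[m,[m,e^{iX}]]=Y^2e^{iX}+O(N^{-1/2})$ in norm. In the state $\rho_s$ we may replace $Y^2$ by $q^2R(T,s)^2/N$, with a further error $N^{-1/2}$.

The drift of $\Psi_s$ is thus $-\gamma q^2R(T,s)^2\Psi_s/2N+O(N^{-\varepsilon})$. We apply optional stopping at $t_*$ to the bounded process $\Psi_s\exp[-q^2\int_s^T\gamma R^2/2N]$, and obtain
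\[
\E\Psi_T=\av{e^{iqZ_0}}\,\exp\Big[-\frac{q^2}{2N}\int_0^T\gamma R^2ds\Big]+o(1).
\]
Since $Z_T=m$, we have $\E|\Psi_T-e^{iq\mu_T}|\le|q|\,\E\sqrt{v_T/N}=o(1)$.

\subsubsection*{Initial fluctuations}

It remains to show that $\av{e^{iX}}=e^{-\av{X^2}/2}+o(1)$ for $X=qZ_0$. We adapt the argument of Stein and Bolthausen \cite{Bolthausen}. Fix a small $\delta>0$. Since $\|X\|_k\le\sqrt N$ for each $k$, dropping the terms of radius above $N^\delta$ changes $X$ by $O(N^{-2})$. As $\av X=0$, we may thus write $X=\sum_xz_x$, with $z_x$ centred, of radius $N^\delta$ and of norm at most $N^{-1/2}$.

Let $X_x$ be the sum of the $z_y$ with $|y-x|\le CN^{d\delta}$. Duhamel's formula gives
\[
e^{iuX}=e^{iu(X-X_x)}+iuX_xe^{iuX}+O(N^{-1+C\delta}).
\]
Writing $e^{iu(X-X_x)}$ as a combination of four positive contractions, Eq.~\eqref{mix} gives $\av{z_xe^{iu(X-X_x)}}=O(N^{-2})$. With $Q=\sum_xz_xX_x$, it follows that
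\[
\partial_u\av{e^{iuX}}=-u\av{Qe^{iuX}}+O(N^{-1/2+C\delta}).
\]
Equation~\eqref{mix} also gives $\av Q=\av{X^2}+o(1)$. By Eq.~\eqref{conc} with $\rho=\rho_\beta$, the Hermitian and anti-Hermitian parts of $Q$ fluctuate by $O(N^{-1/2+C\delta})$. For small $\delta$ we conclude that $\partial_u\av{e^{iuX}}=-u\av{X^2}\av{e^{iuX}}+o(1)$. Integration over $0\le u\le1$ completes the proof of Eq.~\eqref{gauss}.

\subsection*{Sudden quenches}

\subsubsection*{The ordering profile}

For real $a$, consider the equation
\begin{equation}
\varphi_a=ae^{\Gamma t}+(1+gR*)\,\mathcal N[g\varphi_a]
\label{fixed}
\end{equation}
on a half-line where $|a|e^{\Gamma t}\le x_0$. We use the norm $\sup_te^{-\Gamma t}|\varphi(t)|$, on the ball of radius $2|a|$. By Eq.~\eqref{quad} the nonlinear term is $O(a^2e^{2\Gamma t})$, so its convolution with $|R(t)|\le Ce^{\Gamma t}$ converges. For the same reason the right side has Lipschitz constant $Cx_0$. We choose the constant $x_0$ so that this is at most $1/3$.

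The fixed point is then unique. By time translation it has the form $\Phi(ae^{\Gamma t})$, and the difference quotients of $\Phi$ on $[-x_0,x_0]$ lie in $[\frac12,\frac32]$. Applying $1-g\chi*$ to Eq.~\eqref{fixed} and using Eq.~\eqref{rate} gives $\varphi_a=M[g\varphi_a]$. By Eq.~\eqref{lip} and $|M_t|\le2$, Picard iteration continues this solution uniquely to all times. The lattice symmetry makes $\Phi$ odd. This establishes Eq.~\eqref{profile}.

\subsubsection*{Comparison with a trajectory}

Take $T=t_N+\tau$ and work on the event $t_*=T$. Extend $\mu$ and $\zeta$ by zero to $t<0$, and define
\[
a=\frac\xi{\sqrt N}=\frac{gw}{2\Gamma}\int_0^Te^{-\Gamma s}\zeta_s\,ds,\qquad k(t)=\min(1,e^{\Gamma t}).
\]
By Eqs.~\eqref{noisy} and \eqref{split}, there is a number $\eta\lesssim N^{-1/2}$ such that $|a|\le\eta$ and $|(1+gR*)\zeta-ae^{\Gamma t}|\le\eta k(t)$ for all $t\le T$.

Let $\Delta=\mu-\varphi_a$, and let $t_a$ be the largest time $t\le T$ with $|a|e^{\Gamma t}\le x_0$. We claim that
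\begin{equation}
|\Delta(t)|\le2\eta k(t)+\eta'e^{\Gamma t}\quad(t\le t_a),\qquad\eta'=\ell^{4d+4}\eta^2 .
\label{boot}
\end{equation}
This holds strictly for $t\le0$, where $\Delta=-\varphi_a$. Suppose it holds up to a time $t>0$. We have $\Pi*k\le C\ell^{2d+1}k$, $\Pi*e^{\Gamma t}\le Ce^{\Gamma t}$ and $\eta'\le\eta$. For $s\le t$, Eq.~\eqref{quad} therefore gives
\[
|\mathcal N_s[g\mu]-\mathcal N_s[g\varphi_a]|\le C\ell^{4d+2}\eta^2k(s)e^{\Gamma s}+C\eta'(|a|+\eta')e^{2\Gamma s}.
\]
Subtracting Eq.~\eqref{fixed} from Eq.~\eqref{volterra}, we find
\[
|\Delta(t)|\le\eta k(t)+C\big(\ell^{-1}+x_0+\eta'e^{\Gamma T}\big)\,\eta'e^{\Gamma t}.
\]
Since $e^{\Gamma T}=O(\sqrt N)$, this is strictly stronger than Eq.~\eqref{boot} for small $x_0$ and large $N$. The claim follows by continuity, and gives $|\Delta|\lesssim N^{-1/2}$ up to $t_a$.

The remaining interval has length $T-t_a=O(\log\ell)$, because $|a|e^{\Gamma T}\lesssim1$. There, Eq.~\eqref{lip} gives $|\Delta|\le|\zeta|+C\,\Pi*|\Delta|$, and times before $t_a$ contribute $\lesssim N^{-1/2}$ to the convolution. As $\Pi(t)\le Ce^t$, Gr\"onwall's inequality costs a factor $e^{C(T-t_a)}\lesssim1$. This proves Eq.~\eqref{quench}.

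\subsubsection*{Seed and onset time}

At $t_1=t_N/2$ we have $e^{\Gamma t_1}=N^{1/4}$, and Eq.~\eqref{quench} gives $\xi=N^{1/4}\mu_{t_1}+o(1)$ in probability. We apply Eq.~\eqref{gauss} with final time $t_1$. By Eq.~\eqref{split} and $N\av{m^2}\le C$,
\[
e^{-2\Gamma t_1}\Sigma^2=\Big(\frac w{2\Gamma}\Big)^2\Big[g^2N\Big\langle\Big(\int_0^\infty e^{-\Gamma t}m(t)\,dt\Big)^2\Big\rangle+\frac\gamma{2\Gamma}\Big]+o(1).
\]
By Eq.~\eqref{weight}, the right side is $\sigma^2+o(1)$, and $\sigma$ is bounded above and away from zero. Hence $\xi/\sigma$ converges to a standard Gaussian, with $\sigma$ given by Eq.~\eqref{seed}.

For the onset time take $m_0=x_0/4$, so that $x_*\le x_0/2$. The error in Eq.~\eqref{quench} is $o(m_*)$, and $\Phi$ has slope at least $1/2$ on $[0,x_0]$. Therefore $\Gamma t_{\rm on}=\log(\sqrt Nx_*/|\xi|)+o(1)$ whenever $|\xi|e^{\Gamma\tau}\ge x_0$. The limiting probability of this event tends to one as $\tau\to\infty$. Thus $y$ has the limiting law of $-\log|\xi/\sigma|$, which is Eq.~\eqref{onset}.

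\subsubsection*{Photon counting}

For a step function $F\ge0$, put $F_N=\eta_{\rm d}\gamma N(1-e^{-F/N})$, which is $\eta_{\rm d}\gamma F+O(1/N)$. The generating functional of the counts is \cite{Trajectories}
\[
\E\,e^{-N^{-1}\int_0^TF\,dn}=\Tr\varrho_T,\qquad\dot\varrho=\mathcal L\varrho-F_N\,m\varrho m,\qquad\varrho_0=\rho_\beta .
\]
Since $F_N\le\gamma N$, this evolution is completely positive and does not increase the trace.

The homodyne average $\E[e^{-\int_0^tF_N\mu^2ds}\rho_t]$ solves the same equation with a source. The trace norm of the source is at most $F_N\E\|m\rho_tm-\mu_t^2\rho_t\|_{\rm tr}\le C\,\E\sqrt{v_t/N}\lesssim N^{-1/2}$. Hence
\[
\Tr\varrho_T=\E\exp\Big(-\eta_{\rm d}\gamma\int_0^TF\mu_t^2\,dt\Big)+o(1).
\]
Inserting Eq.~\eqref{quench} proves Eq.~\eqref{counts}.

\subsection*{Linear ramps}

For the ramps of the main text, $g$ is bounded and $\ell=O(\log N)$. We already know that $\Sigma\lesssim G(T)$, and we now prove a matching lower bound.

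Fix a small $\delta>0$, and let $t_\delta$ be the first time at which $\Gamma=\delta$. Then $G(t_\delta)\le N^{C\delta}$. Since $G(T)\ge N^\varepsilon$, we have $t_\delta<T$ for small $\delta$. On $[t_\delta,T]$ the negative eigenvalue of $A$ is isolated by a gap of at least $\delta^2$. Hence $|\dot e|$, $|\dot\Gamma|$ and $\|\dot A\|$ are at most $C_\delta\dot g$.

By the second form of Eq.~\eqref{dyson}, $R(T,T-u)=b\cdot y(u)$, where now $y''=-A(T-u)y$, $y(0)=0$ and $y'(0)=b$. Let $\perp$ denote the component orthogonal to $e$. For $u\le T-t_\delta$ define
\[
z=e\cdot(y'+\Gamma y),\qquad\mathcal E=[e\cdot(y'-\Gamma y)]^2+|(y')_\perp|^2+y_\perp\cdot(A+\delta^2)y_\perp .
\]
They satisfy $|y|^2+|y'|^2\le C_\delta(z^2+\mathcal E)$. If $A$ were constant, we would have $z'=\Gamma z$ and $\mathcal E'\le\delta\mathcal E$. Because $y_\perp\cdot Ay_\perp=y\cdot Ay+\Gamma^2(e\cdot y)^2$, the time dependence enters only through $\dot e$, $\dot\Gamma$ and $\dot A$. It changes $(z^2)'$ and $\mathcal E'$ by at most $C_\delta\dot g\,(z^2+\mathcal E)$.

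Initially $z^2=w\ge\delta^2/g_{\max}$ and $\mathcal E=f$. We can thus choose $c_\delta>0$ so that $Q=z^2-c_\delta\mathcal E$ starts above $\delta^2/2g_{\max}$. Since $2\Gamma\ge2\delta$ and $\dot g\to0$, we obtain $Q'\ge(2\Gamma-C_\delta\dot g)Q$ for large $N$. As $\dot gT=O(1)$,
\[
|z(T-t_\delta)|\ge c'_\delta\,G(T)/G(t_\delta).
\]

On the other hand, $y''+\Omega^2y=g\,b\,R(T,T-u)$. Duhamel's formula gives $|z(T-t_\delta)|\lesssim1+\int_{t_\delta}^T|R(T,s)|\,ds$. On this interval $\gamma\ge\vartheta\delta^2/f$, by Eq.~\eqref{weight}. Cauchy--Schwarz then yields
\[
\Sigma^2\ge\int_{t_\delta}^T\gamma R(T,s)^2ds\ge G(T)^2N^{-C\delta-o(1)} .
\]
Since $\delta$ is arbitrary, $\Sigma=G(T)N^{o(1)}$.

We may therefore take $q$ to be any fixed multiple of $\sqrt N/\Sigma$ in Eq.~\eqref{gauss}. It follows that $\sqrt N\mu_T/\Sigma$ converges to a standard Gaussian, which proves Eq.~\eqref{ramp}.

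Finally, choose $\theta_1<\theta<\theta_2$ inside the window, and times $T_i$ with $G(T_i)^2=N^{\theta_i}$. With probability tending to one, $N\mu_t^2<N^\theta$ on all of $[0,T_1]$ by the bound after Eq.~\eqref{speed}, while $N\mu_{T_2}^2>N^\theta$ by Eq.~\eqref{ramp}. Letting $\theta_1,\theta_2\to\theta$ proves Eq.~\eqref{threshold}.

\end{document}
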